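\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[Mixed difference ideals and their powers]{On the ascending chain condition up to powers for mixed difference ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We exhibit a binomial in two difference indeterminates such that the mixed difference ideal it generates contains no power of its radical. Thus the basis theorem of W. Li and J. Wang for radical mixed ideals has no version with a uniform exponent. More generally, every finitely generated difference algebra of difference dimension at least two has an ascending chain of mixed ideals in which no power of a member lies in the preceding member. In every positive dimension we obtain such a chain for each fixed exponent, with reflexive members.
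\end{abstract}

\maketitle

\section{Introduction}

A difference ideal $I$ is mixed if $ab\in I$ implies $a\sigma(b)\in I$. These ideals underlie the difference schemes of E. Hrushovski \cite{Hrushovski}, who asked about their finiteness properties. A. Levin \cite{LevinACC} proved that the ascending chain condition for mixed ideals fails in the ring $K\{y\}$ of difference polynomials over a difference field, and J. Wang \cite{WangBin} gave a simpler example in two indeterminates. For radical mixed ideals the answer is the opposite. After partial results in \cite{Hrushovski, WangMon, WangBin, Wibmer}, W. Li and J. Wang \cite{LiWang} proved that they satisfy the ascending chain condition in every finitely generated difference algebra over a difference field.

Every ascending chain of mixed ideals in such an algebra therefore has a member containing a power of each element of the union. It remains to ask whether one exponent serves for all elements, as it would if every mixed ideal contained a power of its radical. The corresponding question for differential ideals, that of the existence of ``strong bases'', was answered in the negative by E. Kolchin \cite{Kolchin}. For mixed ideals the obvious candidate for a counterexample fails: the difference ideal $[y^{2}]$ contains no power of $[y]$, but the mixed ideal generated by $y^{2}$ is $[y]^{2}$. The chains in \cite{LevinACC} and \cite{WangBin} are shown to be strict by looking at polynomials of degree two, which gives no information about powers.

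We show that there is no uniform exponent. Over any difference field $K$, the mixed ideal of $K\{y,z\}$ generated by
$$y^{4}\,\sigma^{2}(y)\,\sigma(z)^{4}-z^{4}\,\sigma^{2}(z)\,\sigma(y)^{4}$$
contains no power of its radical. Our main result, Theorem~\ref{thm:main}, concerns an arbitrary finitely generated difference $K$-algebra $R$. If $R$ has difference dimension at least two, it has mixed ideals $I_{1}\subset I_{2}\subset\cdots$ such that $I_{r+1}^{N}\not\subseteq I_{r}$ for all $r$ and all $N$. If $R$ has positive difference dimension, then for each fixed $N$ there is such a chain of reflexive mixed ideals. The case $R=K\{y\}$, $N=1$ of the latter statement gives Levin's theorem. As a consequence, primary decomposition fails even for a mixed ideal with one generator.

\section{Background information}

We refer to \cite{Cohn} and \cite{LevinBook} for the foundations of difference algebra. Here a {\em difference ring}, or $\sigma$-{\em ring}, is a commutative ring with one distinguished endomorphism $\sigma$, which need not be injective. The elements $\sigma^{j}(a)$, $j\in\N=\{0,1,\dots\}$, are the {\em transforms} of $a$. For difference indeterminates $y,z$ we write $y_{j}=\sigma^{j}(y)$ and $z_{j}=\sigma^{j}(z)$, and we call power products of these variables {\em terms}. Throughout, $K$ is an arbitrary difference field. A finitely generated difference $K$-algebra is a quotient of a ring of difference polynomials over $K$, in finitely many difference indeterminates, by a $\sigma$-ideal.

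The $\sigma$-ideal and the mixed $\sigma$-ideal generated by a set $\Phi$ are denoted by $[\Phi]$ and $\langle\Phi\rangle$. (Mixed ideals are also called well-mixed.) The {\em reflexive closure} $I^{*}$ of a $\sigma$-ideal $I$ consists of the elements having a transform in $I$, and $I$ is {\em reflexive} if $I=I^{*}$. We say that a finitely generated difference $K$-algebra has {\em difference dimension at least} $\delta$ if it has a reflexive prime $\sigma$-ideal whose residue field has difference transcendence degree at least $\delta$ over $K$.

If $I$ is mixed, then so are $I^{*}$, $\sqrt{I}$, every ideal quotient $I:T$, and the preimage of $I$ under a difference homomorphism. The statement about quotients shows that in an inclusion $\Phi\cdots\Phi\subseteq I$ the factors may be replaced by $\langle\Phi\rangle$ one at a time. Hence
\begin{equation}\label{eq:finite}
\langle\Phi\rangle^{e}\subseteq I\ \text{ for some } e,\quad\text{if $I$ is mixed and $\Phi\subseteq\sqrt{I}$ is finite.}
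\end{equation}

We shall need the following description of a reflexive prime $\sigma$-ideal, which comes from the argument behind Cohn's limit degree. Let $S$ be the ring of difference polynomials in $s$ difference indeterminates over $K$. List its variables as $X_{1},X_{2},\dots$ so that $\sigma(X_{k})=X_{k+s}$. Let $P$ be a reflexive prime $\sigma$-ideal of $S$ with residue field $E$. Let $d_{k}\leq\infty$ be the degree of the image of $X_{k}$ over the subfield of $E$ generated over $K$ by the images of $X_{1},\dots,X_{k-1}$. When $d_{k}$ is finite, choose $\mu_{k}\in P\cap K[X_{1},\dots,X_{k}]$ of degree $d_{k}$ in $X_{k}$ with leading coefficient outside $P$. Applying $\sigma$ gives $d_{k+s}\leq d_{k}$. So for large $k$ we have $d_{k+s}=d_{k}$, and we take $\mu_{k+s}=\sigma(\mu_{k})$. The number of residue classes modulo $s$ on which $d_{k}$ is always infinite is the difference transcendence degree $\delta$ of $E$ over $K$. The $\mu_{k}$ have the following properties.

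\begin{enumerate}
\item[(P1)] Apart from finitely many of them, the $\mu_{k}$ are exactly the transforms of $s-\delta$ polynomials. In particular, all of them are transforms of members of a finite set $\mathcal{A}\subseteq P$.
\item[(P2)] There is $c_{0}\notin P$ such that every element of $P$, multiplied by a suitable product of transforms of $c_{0}$, lies in the ideal generated by the $\mu_{k}$.
\item[(P3)] The associated graded ring of the local ring $S_{P}$ is the polynomial ring over $E$ in the classes of the $\mu_{k}$.
\end{enumerate}

Property (P2) follows by successive division by the $\mu_{k}$. The same division shows that the $\mu_{i}$ with $i\leq k$ generate the maximal ideal of the localization of $K[X_{1},\dots,X_{k}]$ at the contraction of $P$. Their number is the dimension of this local ring, so they form a regular system of parameters. Passing to the direct limit gives (P3).

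Finally, we use the theorem of Z. Chatzidakis and E. Hrushovski \cite[(1.1)]{CH} that the existentially closed difference fields are precisely the algebraically closed fields with an automorphism $\sigma$ that satisfy the following condition.

\begin{enumerate}
\item[(G)] If $U$ and $V\subseteq U\times\sigma(U)$ are irreducible affine varieties, both projections of $V$ are dominant, and $Z$ is a proper closed subset of $V$, then there is a rational point $a$ of $U$ with $(a,\sigma(a))\in V\setminus Z$.
\end{enumerate}

Every difference field embeds in an existentially closed one.

\section{The main result}

Levin's proof rests on a space of quadratic forms that contains no nonzero product. We develop this idea by constructing ideals that behave like prime ideals up to an arbitrarily high degree. Call a graded ring $G=G_{0}\oplus\dots\oplus G_{D}$ a {\em truncated domain} if the product of two nonzero homogeneous elements is nonzero whenever the sum of their degrees is at most $D$.

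\begin{lemma}\label{lem:criterion}
Let $R$ be a $\sigma$-ring and $\pi\colon R\to G$ a ring homomorphism to a truncated domain. If $\pi^{-1}(G_{\geq r})$ is a $\sigma$-ideal for $0\leq r\leq D+1$, then $\ker\pi$ is mixed.
\end{lemma}

\begin{proof}
The case $r=D+1$ says that $\ker\pi$ is a $\sigma$-ideal. Let $ab\in\ker\pi$. We may assume that $\pi(a)$ and $\pi(b)$ are nonzero. If their lowest components have degrees $r$ and $r'$, then $r+r'>D$. Since $\pi(\sigma(b))\in G_{\geq r'}$, we get $\pi(a\sigma(b))=0$.
\end{proof}

Let $\y$ stand for $y$ or for the pair $y,z$. A {\em weight} on $\Z\{\y\}$ is a grading $w$ in which the variables have positive integer weights and $w(\sigma(u))\geq w(u)$ for every term $u$. We call a $\sigma$-ideal $Q$ of $\Z\{\y\}$ {\em admissible} if there are a weight $w$ and an integer $D$ such that
\begin{enumerate}
\item[(i)] $Q$ is homogeneous and contains all terms of weight greater than $D$;
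\item[(ii)] for every field $L$, the ring $L\otimes(\Z\{\y\}/Q)$, graded in degrees $0,\dots,D$, is a truncated domain.
\end{enumerate}
A polynomial {\em survives} modulo $Q$ if its image in this ring is nonzero for every $L$.

\begin{remark}\label{rem:poly}
By Lemma~\ref{lem:criterion}, an admissible ideal $Q$ generates a mixed ideal $QK\{\y\}$ of $K\{\y\}$. Indeed, the preimage of $G_{\geq r}$ is generated by $Q$ and the terms of weight at least $r$, and so it is a $\sigma$-ideal.
\end{remark}

Our first construction is in one indeterminate. As in \cite{LevinACC}, it exploits the uniqueness of differences of powers of $2$; the counting step is modelled on small cancellation arguments. Fix $N\geq1$ and put $b=(N+1)^{2}$. Choose pairwise disjoint sets $J_{n,i}$ ($n\geq1$, $0\leq i\leq N$), each consisting of $b$ powers of $2$, and put
$$h_{n}=\sum_{i=0}^{N}\ \prod_{j\in J_{n,i}}y_{j}.$$

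\begin{lemma}\label{lem:one}
For every $n$ there is an admissible ideal of $\Z\{y\}$ that contains all $h_{m}$ with $m\neq n$ and modulo which every transform of $h_{n}^{N}$ survives.
\end{lemma}

\begin{proof}
A nonzero difference $2^{k}-2^{k'}$ determines $k$ and $k'$. Hence two distinct polynomials of the form $\sigma^{i}(h_{m})$ have at most one variable in common. Let $\mathcal{H}$ be the set of transforms of the $h_{m}$ with $m\neq n$. Give all variables weight $1$, and let $Q$ be generated by $\mathcal{H}$ and the terms of degree greater than $D=Nb$. It is a $\sigma$-ideal satisfying (i). Fix a field $L$ and put $B=L[y_{0},y_{1},\dots]/(\mathcal{H})$.

Let $X'$ be a set of at most $Nb$ variables. Choose distinct $H_{1},H_{2},\ldots\in\mathcal{H}$, for as long as possible, so that some term of $H_{i}$ involves only variables of $X'$ and of $H_{1},\dots,H_{i-1}$. That term has at least $b-(i-1)$ variables that lie in $X'$ and occur in none of $H_{1},\dots,H_{i-1}$. Since $(N+1)b-N(N+1)/2>Nb$, the process stops after $k\leq N$ steps. Let $X$ consist of $X'$ and the variables of $H_{1},\dots,H_{k}$. No other member of $\mathcal{H}$ has a term in $L[X]$. Therefore, setting the variables outside $X$ equal to zero defines a homomorphism
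$$\rho\colon B\longrightarrow B_{X}=L[X]/(H_{1},\dots,H_{k}).$$

We claim that $B_{X}$ is a domain. Each $H_{i}$ has at least two terms $u_{i},u_{i}'$ whose variables occur in no other $H_{j}$. Thus $B_{X}$ is obtained from a polynomial ring by successive extensions of the form
$$C\longrightarrow C[\text{variables of } u \text{ and } u']/(u+u'+a),\qquad a\in C.$$
Such an extension is free over $C$, because $u+u'+a$ has a monic leading term. If $C$ is a domain, the extension therefore embeds in the corresponding ring over the field of fractions of $C$. Over this field $u+u'+a$ is irreducible, being linear with coprime coefficients in any variable of $u$. This proves the claim.

Consider the equivalence relation on terms generated by $vu\approx vu'$, where $v$ is a term and $u,u'$ are terms of the same member of $\mathcal{H}$. The ideal $(\mathcal{H})$ is spanned by the polynomials $vH$ with $H\in\mathcal{H}$, each of which involves only one class. So $B$ is a direct sum of components indexed by the classes. By the choice of $X$, a class either lies in $L[X]$ or is disjoint from it. The map $\rho$ is injective on the sum of the components of the first kind and kills the others.

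Now let $f,f'\in B$ be nonzero and homogeneous, with $\deg f+\deg f'\leq Nb$. Choose terms $u,u'$ from classes in which $f$ and $f'$, respectively, have nonzero components, and let $X'$ be the set of variables of $uu'$. Then $\rho(f)$ and $\rho(f')$ are nonzero, so $ff'\neq0$. This proves (ii).

Finally, no term of $\sigma^{i}(h_{n})$ occurs in a member of $\mathcal{H}$. So $\sigma^{i}(h_{n})$ is a nonzero element of degree $b$ in $B$, and its $N$th power survives by (ii).
\end{proof}

To make the exponent unbounded we use a different construction, based on the following arithmetic fact. For $f=\sum f_{j}x^{j}\in\Z[x]$ put $\|f\|=\sum_{j\geq1}|f_{j}|$. Note that the constant term is not counted. Let
$$C_{d}=\big\{\,|f(0)| : f\in(x-2)^{2}\Z[x],\ \|f\|\leq d\,\big\}.$$

\begin{lemma}\label{lem:gap}
For every $d\geq1$ there are arbitrarily large integers $A$ such that $C_{d}$ does not meet the interval $(A,2A]$.
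\end{lemma}

\begin{proof}
Call $t\in\N$ {\em occupied} if $C_{d}$ meets $(2^{t},2^{t+1}]$. It suffices to prove that, for fixed $d$ and large integers $\gamma$, the number of occupied $t\leq2^{\gamma}$ is $O(\gamma^{d})$.

Let $t\leq2^{\gamma}$ be occupied, and write a corresponding polynomial as
$$f=f(0)+\sum_{\nu\in T}\varepsilon_{\nu}x^{t+m_{\nu}},\qquad|T|\leq d,\quad\varepsilon_{\nu}=\pm1,\quad m_{\nu}\in\Z.$$
For $T'\subseteq T$ put
$$\alpha(T')=\sum_{\nu\in T'}\varepsilon_{\nu}2^{m_{\nu}},\qquad\beta(T')=\sum_{\nu\in T'}\varepsilon_{\nu}m_{\nu}2^{m_{\nu}}.$$
The equalities $f(2)=f'(2)=0$ give
\begin{equation}\label{eq:alpha}
1<|\alpha(T)|\leq2,\qquad t\alpha(T)+\beta(T)=0.
\end{equation}
One of the $d+1$ intervals $(2^{i}\gamma,2^{i+1}\gamma]$, $0\leq i\leq d$, contains no $m_{\nu}$. Denote it by $(\eta,2\eta]$. Split $T$ into the sets $T_{-}$, $T_{0}$, $T_{+}$ defined by $m_{\nu}<-2\gamma$, by $-2\gamma\leq m_{\nu}\leq\eta$, and by $m_{\nu}>2\eta$.

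The integers $\alpha(T_{+})$ and $\beta(T_{+})$ are divisible by $2^{2\eta}$. By \eqref{eq:alpha}, their absolute values are at most $2^{\gamma+1}+d\eta2^{\eta}$. This is less than $2^{2\eta}$ for large $\gamma$, since $\eta\geq\gamma$. Hence both integers vanish. Furthermore,
$$|\alpha(T_{-})|\leq d\,2^{-2\gamma},\qquad|\beta(T_{-})|\leq2d\gamma\,2^{-2\gamma}.$$
For large $\gamma$, it now follows from \eqref{eq:alpha} and $t\leq2^{\gamma}$ that
$$|\alpha(T_{0})|\geq\tfrac12,\qquad|t\alpha(T_{0})+\beta(T_{0})|<\tfrac14.$$
Thus $t$ is the integer nearest to $-\beta(T_{0})/\alpha(T_{0})$. It is therefore determined by a list of at most $d$ pairs $(\varepsilon_{\nu},m_{\nu})$ with $-2\gamma\leq m_{\nu}\leq2^{d}\gamma$, and there are $O(\gamma^{d})$ such lists.
\end{proof}

In spite of these gaps, the set $C_{4}$ is infinite. For $k\geq2$ put
$$j=2^{k},\qquad\ell=j+k,\qquad M_{k}=2^{j},\qquad f^{(k)}=x^{j}+2x^{\ell-1}-x^{\ell}-M_{k}.$$
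The polynomial $f^{(k)}$ vanishes at $2$, and its derivative there is $j2^{j-1}-2^{\ell-1}=0$. So it is divisible by $(x-2)^{2}$.

We use symbolic exponents as in \cite{GHY}: for $a=\sum a_{i}x^{i}\in\N[x]$ we write $y^{a}=\prod y_{i}^{a_{i}}$. If $f\in\Z[x]$ has positive and negative parts $f^{+}$ and $f^{-}$, let $\Delta(f)=y^{f^{+}}z^{f^{-}}-z^{f^{+}}y^{f^{-}}$. Put
\begin{align*}
F&=\Delta\big((x-2)^{2}\big)=y_{0}^{4}y_{2}z_{1}^{4}-z_{0}^{4}z_{2}y_{1}^{4},\\
\Gamma_{k}&=y_{\ell}z_{\ell}\,\Delta\big(f^{(k)}\big)=y_{\ell}z_{\ell}\big(y_{j}y_{\ell-1}^{2}z_{\ell}z_{0}^{M_{k}}-z_{j}z_{\ell-1}^{2}y_{\ell}y_{0}^{M_{k}}\big).
\end{align*}

\begin{lemma}\label{lem:radical}
In $\Z\{y,z\}$, every $\Gamma_{k}$ lies in $\sqrt{\langle F\rangle}$.
\end{lemma}

\begin{proof}
Work in the ring of Laurent polynomials in $y_{0},z_{0},\dots,y_{\ell},z_{\ell}$. For $\deg f\leq\ell$, the polynomial $\Delta(f)$ is a unit times $(y/z)^{f}-1$. Since $f^{(k)}$ is an integer combination of the $x^{i}(x-2)^{2}$ with $i\leq\ell-2$, the element $\Delta(f^{(k)})$ lies in the ideal generated by the corresponding $\sigma^{i}(F)$. Hence $u\Delta(f^{(k)})\in[F]$ for some term $u$ in these variables. In the mixed ideal $\langle F\rangle$ we may replace each factor $y_{i}$ of $u$ by $y_{\ell}$ and each factor $z_{i}$ by $z_{\ell}$. Thus $(y_{\ell}z_{\ell})^{e}\Delta(f^{(k)})\in\langle F\rangle$ for some $e\geq1$, and $\Gamma_{k}^{e}\in\langle F\rangle$.
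\end{proof}

\begin{lemma}\label{lem:two}
There are a subsequence $g_{1},g_{2},\dots$ of the $\Gamma_{k}$ and admissible ideals $Q_{1},Q_{2},\dots$ of $\Z\{y,z\}$ such that $Q_{n}$ contains $F$ and all $g_{m}$ with $m\neq n$, while $g_{n}^{n}$ survives modulo $Q_{n}$.
\end{lemma}

\begin{proof}
We choose integers $A_{n}$, $k_{n}$ and $W_{n}=M_{k_{n}}$ recursively, starting from $W_{0}=4$. By Lemma~\ref{lem:gap}, take $A_{n}\geq W_{n-1}$ such that $C_{14n}$ does not meet $(A_{n},2A_{n}]$. Then take $k_{n}\geq2$ so large that $W_{n}>A_{n}$ and $W_{n}>7(n-1)W_{n-1}$. Put $g_{n}=\Gamma_{k_{n}}$.

Fix $n$ and write $A=A_{n}$. Give $y_{0}$ and $z_{0}$ weight $1$, give all other variables weight $W_{n}$, and put $D=7nW_{n}$. For a term $u=y^{a}z^{b}$, with $a,b\in\N[x]$, define
$$\iota(u)=\big(a(0)+b(0),\ \|a+b\|,\ a(2),\ a'(2)\big)\in\Z^{4},\qquad\tau(u)=a(0).$$
Both maps turn products into sums, and $\iota(u)$ determines the weight of $u$. Order $\Z^{4}$ lexicographically and write
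\begin{align*}
u\sim v\quad&\text{if }\iota(u)=\iota(v)\text{ and }|\tau(v)-\tau(u)|\leq A;\\
u\prec v\quad&\text{if }\iota(u)<\iota(v),\text{ or if }\iota(u)=\iota(v)\text{ and }\tau(v)-\tau(u)>A.
\end{align*}
Let $Q_{n}$ be the $\Z$-span of the terms of weight greater than $D$ and of the differences $u-v$ with $u\sim v$. Both relations are preserved by multiplication by a term. In particular, $Q_{n}$ is a homogeneous ideal. If $\iota(u)=(i_{1},i_{2},i_{3},i_{4})$, then
\begin{equation}\label{eq:shift}
\iota(\sigma(u))=(0,\ i_{1}+i_{2},\ 2i_{3},\ i_{3}+2i_{4}),\qquad\tau(\sigma(u))=0.
\end{equation}
So $u\sim v$ implies $\sigma(u)\sim\sigma(v)$. Since $\sigma$ does not decrease weights, $Q_{n}$ is a $\sigma$-ideal.

Suppose that $u=y^{a}z^{b}$ and $v=y^{\tilde a}z^{\tilde b}$ have weight at most $D$ and $\iota(u)=\iota(v)$. Then $(x-2)^{2}$ divides $a-\tilde a$, and $\|a-\tilde a\|\leq14n$. By the choice of $A$,
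$$|\tau(u)-\tau(v)|\leq A\qquad\text{or}\qquad|\tau(u)-\tau(v)|>2A.$$
It follows that $\sim$ is an equivalence relation on the terms of weight at most $D$, and that $\prec$ induces a total order on its classes. These classes form a basis of $L\otimes(\Z\{y,z\}/Q_{n})$ for every field $L$. Take two nonzero homogeneous elements of this ring whose weights have sum at most $D$. The product of their greatest classes is strictly greater than every other product of their classes, so it cannot cancel. Thus $Q_{n}$ is admissible.

The two terms of $F$ have the same $\iota$, and their values of $\tau$ differ by $4\leq A$. So $F\in Q_{n}$. The two terms of $g_{m}$ also have the same $\iota$, and their values of $\tau$ differ by $W_{m}$. If $m<n$, then $W_{m}\leq A$, so $g_{m}\in Q_{n}$. If $m>n$, then the weight of $g_{m}$ is at least $W_{m}>D$, so again $g_{m}\in Q_{n}$. Finally, $g_{n}$ has weight $W_{n}+6W_{n}=D/n$, and its terms are inequivalent because $W_{n}>A$. By (ii), $g_{n}^{n}$ survives.
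\end{proof}

In view of Remark~\ref{rem:poly}, we have now obtained all that is needed for rings of difference polynomials. The next three lemmas carry the examples over to an arbitrary algebra by working near a sufficiently general transformally algebraic point. The first is a known fact, whose proof we include for completeness.

\begin{lemma}\label{lem:point}
Let $S$ and $P$ be as in Section 2, and let $c\in S\setminus P$. There is a reflexive prime $\sigma$-ideal $\q\supseteq P$ such that $c\notin\q$ and the residue field of $\q$ is transformally algebraic over $K$.
\end{lemma}

\begin{proof}
Embed $E$ in an existentially closed difference field $\mathcal{U}$. Let $\mathcal{U}_{0}$ be the set of elements of $\mathcal{U}$ that are transformally algebraic over $K$. It is an algebraically closed field on which $\sigma$ is an automorphism, and it contains every element of $\mathcal{U}$ that is transformally algebraic over it.

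We check (G) for $\mathcal{U}_{0}$. Given $U,V,Z$ over $\mathcal{U}_{0}$, put $r=\dim V-\dim U$. Choose a point $v\in V\setminus Z$, rational over $\mathcal{U}_{0}$, at which the fibres of both projections have dimension $r$. Choose $r$ hypersurfaces through $v$ whose intersection meets each of these two fibres with $v$ as an isolated point. Let $V'$ be a component through $v$ of the intersection of $V$ with these hypersurfaces. Then $\dim V'\geq\dim U$ and both projections of $V'$ are quasi-finite at $v$, so both are dominant. By (G) for $\mathcal{U}$, there is a point $(a,\sigma(a))\in V'\setminus Z$ at which the first projection is quasi-finite. Then $\sigma(a)$ is algebraic over $\mathcal{U}_{0}(a)$, so the coordinates of $a$ lie in $\mathcal{U}_{0}$.

Thus $\mathcal{U}_{0}$ is existentially closed. The system $\mathcal{A}=0$, $cc_{0}\neq0$ has a solution in $\mathcal{U}$, hence one in $\mathcal{U}_{0}$. Let $\q$ be the kernel of evaluation at the latter. It contains $P$ by (P2).
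\end{proof}

\begin{lemma}\label{lem:coord}
Let $\y$ consist of $\delta$ difference indeterminates, and let $R$ be a finitely generated difference $K$-algebra of difference dimension at least $\delta$. There are difference homomorphisms
$$\Z\{\y\}\xrightarrow{\ \varphi\ }R\longrightarrow\mathcal{O},$$
where $(\mathcal{O},\m)$ is a local $\sigma$-ring with $\sigma(\m)\subseteq\m$, together with a field $L$ and a set of ordinary variables $x_{\lambda}$, having the following property. Let $T=(L\otimes\Z\{\y\})[x_{\lambda}]$, and let $\mathfrak{n}$ be the ideal generated by all its variables. Then for every $e\geq1$ there is an isomorphism of $\Z\{\y\}$-algebras $T/\mathfrak{n}^{e}\cong\mathcal{O}/\m^{e}$.
\end{lemma}

\begin{proof}
Write $R$ as a quotient of a ring $S$ of difference polynomials in $s$ difference indeterminates. Choose a reflexive prime $\sigma$-ideal $P$, containing the kernel of $S\to R$, whose residue field $E$ has difference transcendence degree at least $\delta$. We keep the notation of Section 2.

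We first choose equations for $P$ with independent differentials. The module of differentials of $S$ over the prime field is $S\otimes_{K}\Omega$, where $\Omega=\Omega_{K}\oplus\bigoplus_{k}K\,dX_{k}$. The rule $\sigma(f\,dh)=\sigma(f)\,d\sigma(h)$ defines an action of $\sigma$ on it that preserves $\Omega$. For $f\in P$, let $\bar df$ be the image of $df$ in $(S/P)\otimes_{K}\Omega$. Since $E$ is separable over the prime field, $\bar d$ induces an injection
\begin{equation}\label{eq:conormal}
PS_{P}/P^{2}S_{P}\longrightarrow E\otimes_{K}\Omega;
\end{equation}
see \cite[Theorems 25.2 and 26.9]{Matsumura}.

Let $t_{1},\dots,t_{m}$ be the difference indeterminates of $S$ together with the coefficients of the members of $\mathcal{A}$. Order the elements $\omega_{ij}=d\sigma^{j}(t_{i})$ lexicographically by $(j,i)$. Call $\omega_{ij}$ {\em standard} if it is not in the $K$-span of its predecessors. If $\omega_{ij}$ is not standard, then neither is $\omega_{i,j+1}$. Since $PS_{P}=[\mathcal{A}]S_{P}$, each $\bar df$ with $f\in P$ is a unique linear combination of standard elements, with coefficients in $S/P$. If $\bar df\neq0$, call the greatest standard element occurring in it the {\em leader} of $f$, and denote its coefficient by $\kappa(f)$. If $f$ has leader $\omega_{ij}$ and $\omega_{i,j+1}$ is standard, then $\sigma(f)$ has leader $\omega_{i,j+1}$, with coefficient $\sigma(\kappa(f))\neq0$.

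Consequently, for each $i$, the set of $j$ for which $\omega_{ij}$ is a leader is finite or of the form $\{j_{0},j_{0}+1,\dots\}$. We can therefore choose a set $\mathcal{F}\subseteq P$, with exactly one member for each leader, that consists of a finite set $\mathcal{F}_{0}$ and all transforms of a finite set $\mathcal{F}_{1}$. We may arrange that $\kappa(\sigma^{j}(f))=\sigma^{j}(\kappa(f))$ for $f\in\mathcal{F}_{1}$. By the injectivity of \eqref{eq:conormal}, $\mathcal{F}$ gives a basis of $PS_{P}/P^{2}S_{P}$. Hence there is $c_{1}\notin P$ such that
$$c_{1}\big(\mathcal{A}\cup\sigma(\mathcal{F}_{0})\big)\subseteq(\mathcal{F})+P^{2}.$$

Let $c$ be the product of $c_{0}$, $c_{1}$ and representatives of the $\kappa(f)$ with $f\in\mathcal{F}_{0}\cup\mathcal{F}_{1}$. Take $\q$ as in Lemma~\ref{lem:point}, with residue field $L$. As $\q$ is reflexive, $\sigma$ extends to $S_{\q}$, and all transforms of $c$ are units there. The ideal $((\mathcal{F})+P^{2})S_{\q}$ is a $\sigma$-ideal containing $\mathcal{A}$, so by (P2) it equals $PS_{\q}$. By iteration,
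\begin{equation}\label{eq:generate}
PS_{\q}+\q^{e}S_{\q}=(\mathcal{F})S_{\q}+\q^{e}S_{\q}\qquad(e\geq1).
\end{equation}
Put $V=\q S_{\q}/\q^{2}S_{\q}$, and let $V'$ be the image of $PS_{\q}$ in $V$. The leaders of the members of $\mathcal{F}$ are distinct, and their coefficients remain nonzero in $L$. So $\mathcal{F}$ is linearly independent in $V$, and by \eqref{eq:generate} it gives a basis of $V'$.

Both $V$ and $V'$ are left modules over the skew polynomial ring $L[\sigma]$. This is a principal left ideal domain, so the rank of its left modules is additive in exact sequences. By (P1) and (P3) for $\q$, the rank of $V$ is at least $s$. By (P1) and (P2) for $P$, the space $V'$ is spanned by finitely many elements and the transforms of at most $s-\delta$ elements, so its rank is at most $s-\delta$. Hence there are $\delta$ elements of $\q$ whose transforms are linearly independent over $L$ in $V/V'$. Let $\varphi$ send $\y$ to their images in $R$. Complete these transforms and $\mathcal{F}$ to a basis of $V$ by elements $x_{\lambda}\in\q$.

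The local ring $S_{\q}/\q^{e}S_{\q}$ has nilpotent maximal ideal, and $L$ is separable over the prime field. It therefore has a coefficient field \cite[Theorem 26.9]{Matsumura}. By (P3) for $\q$, it is isomorphic to the polynomial ring over $L$ in the chosen basis, modulo the monomials of degree $e$. Put $\mathcal{O}=S_{\q}/PS_{\q}$. By \eqref{eq:generate}, the ring $\mathcal{O}/\m^{e}$ is obtained by setting the variables belonging to $\mathcal{F}$ equal to zero, as required.
\end{proof}

\begin{lemma}\label{lem:transfer}
With $\varphi$ as in Lemma~\ref{lem:coord}, let $Q$ be an admissible ideal of $\Z\{\y\}$. There is a mixed ideal $I$ of $R$ such that $\varphi(Q)\subseteq I$ and $\varphi(f)\notin I$ for every $f$ that survives modulo $Q$.
\end{lemma}

\begin{proof}
Let $w$ and $D$ be as in the definition of admissibility, and give the $x_{\lambda}$ weight $1$. Let $G$ be the quotient of $T/QT$ by its components of weight greater than $D$. The ring $T/QT$ is a polynomial ring in the $x_{\lambda}$ over $L\otimes(\Z\{\y\}/Q)$. Comparing leading coefficients for a monomial order in the $x_{\lambda}$ shows that $G$ is a truncated domain. Polynomials that survive modulo $Q$ have nonzero image in $G$.

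Lemma~\ref{lem:coord} with $e=D+1$ gives a surjection $\pi\colon\mathcal{O}\to G$ of $\Z\{\y\}$-algebras. For $r\leq D+1$ we have
$$\pi^{-1}(G_{\geq r})=Q\mathcal{O}+\sum_{w(u)+i\geq r}u\,\m^{i},$$
where $u$ runs over the terms of $\Z\{\y\}$, including $1$. Indeed, both sides contain $\m^{D+1}$ and have the same image in $T/\mathfrak{n}^{D+1}$. The right-hand side is a $\sigma$-ideal, because $Q$ and $\m$ are $\sigma$-ideals and $w(\sigma(u))\geq w(u)$. By Lemma~\ref{lem:criterion}, $\ker\pi$ is mixed. We take for $I$ its preimage in $R$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a finitely generated difference algebra over a difference field $K$.
\begin{enumerate}
\item[(a)] If $R$ has difference dimension at least one, then for every $N\geq1$ there are $h_{1},h_{2},\ldots\in R$ such that
$$h_{n}^{N}\notin\langle h_{m}:m\neq n\rangle^{*}\qquad(n\geq1).$$
In particular, $R$ has reflexive mixed ideals $I_{1}\subset I_{2}\subset\cdots$ with $I_{r+1}^{N}\not\subseteq I_{r}$ for all $r$.
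\item[(b)] If $R$ has difference dimension at least two, then there are $F\in R$ and $g_{1},g_{2},\ldots\in\sqrt{\langle F\rangle}$ such that
$$g_{n}^{n}\notin\langle F,\ g_{m}:m\neq n\rangle\qquad(n\geq1).$$
In particular, $\langle F\rangle$ contains no power of its radical, and $R$ has mixed ideals $I_{1}\subset I_{2}\subset\cdots$, all with the same radical, such that $I_{r+1}^{N}\not\subseteq I_{r}$ for all $r$ and $N$.
\end{enumerate}
For $R=K\{y\}$ in {\rm(a)} and $R=K\{y,z\}$ in {\rm(b)}, one can take the polynomials constructed above.
\end{theorem}

\begin{proof}
Take the images under $\varphi$ of the polynomials $h_{n}$, or of $F$ and the $g_{n}$, and denote them by the same letters. For the last assertion, use Remark~\ref{rem:poly} in place of Lemma~\ref{lem:transfer} below.

(a) By Lemmas~\ref{lem:one} and~\ref{lem:transfer}, some mixed ideal of $R$ contains every $h_{m}$ with $m\neq n$ but no transform of $h_{n}^{N}$. This gives the first statement, and we put $I_{r}=\langle h_{1},\dots,h_{r}\rangle^{*}$.

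(b) Since preimages of mixed ideals are mixed, Lemma~\ref{lem:radical} gives $g_{n}\in\sqrt{\langle F\rangle}$ in $R$. The displayed statement follows from Lemmas~\ref{lem:two} and~\ref{lem:transfer}. Put
$$I_{r}=\langle F,\ g_{n}:2^{r}\nmid n\rangle.$$
These ideals lie between $\langle F\rangle$ and the mixed ideal $\sqrt{\langle F\rangle}$, so they have the same radical. Given $r$ and $N$, let $n\geq N$ be an odd multiple of $2^{r}$. Then $g_{n}\in I_{r+1}$, whereas $g_{n}^{n}\notin I_{r}$, and hence $g_{n}^{N}\notin I_{r}$.
\end{proof}

\section{Final remarks}

By the theorem of Li and Wang \cite{LiWang}, every radical mixed ideal $P$ of $K\{y,z\}$ equals $\sqrt{\langle\Phi\rangle}$ for a finite set $\Phi$. In analogy with \cite{Kolchin}, call a finite set $\Phi\subseteq P$ a {\em strong basis} of $P$ if there is an $N$ such that $a^{N}\in\langle\Phi\rangle$ for all $a\in P$. Even a prime ideal may lack one.

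\begin{corollary}
The ring $K\{y,z\}$ has a reflexive prime difference ideal with no strong basis.
\end{corollary}

\begin{proof}
The abelian group $\Lambda=\Z[x]\oplus\Z[x]/((x-2)^{2})$ is torsion-free, and multiplication by $x$ is injective on it. So the group algebra $K[\Lambda]$ is a domain with an injective endomorphism induced by $\sigma$ and $x$. Let $P$ be the kernel of the difference homomorphism $K\{y,z\}\to K[\Lambda]$ that sends $y^{a}z^{b}$ to the class of $(a+b,a)$. It is a reflexive prime $\sigma$-ideal containing every $g_{n}$.

The ideal $P$ is spanned by differences $u-v$ of terms with the same image, and these satisfy $\iota(u)=\iota(v)$. Since $A_{n}\to\infty$, any finite $\Phi\subseteq P$ lies in the mixed ideal $Q_{n}K\{y,z\}$ for all large $n$. Then $g_{n}^{n}\notin\langle\Phi\rangle$ for all large $n$.
\end{proof}

Another familiar consequence of the ascending chain condition fails as well.

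\begin{corollary}
The ideal $\langle F\rangle$ of Theorem~\ref{thm:main}{\rm(b)} is not an intersection of finitely many primary mixed ideals.
\end{corollary}

\begin{proof}
Let $S$ be the ring of difference polynomials in $y,z$ over the prime field of $K$. We show that a primary mixed ideal $J$ of $S$ contains a power of its radical $\p$.

Take $\mathcal{A}$ and $c_{0}$ as in Section 2 for the reflexive prime $\sigma$-ideal $P=\p^{*}$, and choose $i$ with $\sigma^{i}(\mathcal{A})\subseteq\p$. No transform of $c_{0}$ lies in $\p$, so (P2) gives $\sigma^{i}(P)S_{\p}=[\sigma^{i}(\mathcal{A})]S_{\p}$. The ring $S$ is a polynomial ring in $2i$ variables over $\sigma^{i}(S)$, and $\sigma^{i}(S\setminus P)$ is disjoint from $\p$. Hence $S_{\p}/\sigma^{i}(P)S_{\p}$ is a localization of a polynomial ring in $2i$ variables over a field, and so it is Noetherian. Therefore $\p S_{\p}=[\Phi]S_{\p}$ for a finite $\Phi\subseteq\p$. By \eqref{eq:finite}, we get $\p^{e}\subseteq JS_{\p}\cap S=J$ for some $e$.

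If $\langle F\rangle$ were a finite intersection of primary mixed ideals of $R$, the same would hold for its preimage under the homomorphism $S\to R$ induced by $\varphi$. This preimage would then contain a power of its radical. But its radical contains every $g_{n}$, while the preimage itself contains no $g_{n}^{n}$.
\end{proof}

The bound on the dimension in Theorem~\ref{thm:main}(a) is the best possible, since $K\{y\}/[y_{1}-y]$ is Noetherian. On the other hand, the conclusion of (b) holds for some algebras of difference dimension zero. An example is the quotient of $K\{y,z\}$ by $\bigcap_{n}Q_{n}K\{y,z\}$. Every difference $u-v$ of terms with $\iota(u)=\iota(v)$ lies in almost all $Q_{n}$ and is nilpotent modulo the others. So all residue fields of this quotient have transcendence degree at most $4$ over $K$.

We have not been able to combine the two parts of the theorem. The proof of (b) uses two variables $y_{0},z_{0}$ of much smaller weight than their transforms, and \eqref{eq:shift} shows that $\sigma(g_{n})\in Q_{n}$, so the ideals $Q_{n}$ are not reflexive. We do not know whether every reflexive mixed ideal of a finitely generated difference algebra contains a power of its radical, or whether every mixed ideal of $K\{y\}$ does.

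\end{document}
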